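\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\G}{{\bf G}}
\newcommand{\HH}{{\bf H}}
\newcommand{\N}{{\bf N}}
\newcommand{\T}{{\bf T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\II}{{\mathbb I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fK}{{\mathfrak K}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\hG}{\widehat{\Gamma}}

\begin{document}

\title{Big $I$-functions in positive characteristic}
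\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a mirror theorem, with a big $I$-function in closed form, for a class of quotients in characteristic $p$. The gauge group may be non-reduced, the equations may take values in a modular representation, and the quotient need not lift to characteristic zero. The main step is a quantum Lefschetz formula for inseparable covers. We deduce that Gamma conjecture I and its recent modification fail for Fano varieties in every odd characteristic, and that in characteristic $2$ quantum multiplication by $c_1$ can have only non-real nonzero eigenvalues. In every characteristic we find Fano varieties whose lifting is obstructed by a negative Gromov--Witten invariant.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=W/\!\!/\G$ be a smooth projective GIT quotient over $\CC$. Ciocan-Fontanine and Kim \cite{CK} attached to it a big $I$-function, which is often explicit, and proved that it lies on Givental's Lagrangian cone when $X$ has a suitable torus action. Later work established quasimap wall-crossing without a torus action \cite{Zh}, removed convexity hypotheses \cite{Wa}, and gave closed formulas for non-abelian groups \cite{We}. All of these results concern reductive groups in characteristic zero.

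Gromov--Witten invariants are also defined in characteristic $p$, and they are constant in families of mixed characteristic \cite{Po}. They can therefore be new only for varieties that do not lift. There are two well-known ways to produce such varieties. One is to use Frobenius twists of homogeneous bundles, as in \cite{To}. The other is to divide by a vector field, as in Hirokado's Calabi--Yau threefold \cite{Hi}. A quotient by a foliation also underlies the Fano fourfold without free rational curves of Waldron and Witaszek \cite{WW}. In this paper we extend the big $I$-function to both kinds of construction.

Our targets have the form
\[ X=[W^{ss}/(\N\rtimes\G)],\qquad W=s^{-1}(0)\subset V. \]
Here $V/\!\!/\G$ is a toric variety or a flag variety of type $A$, the map $s$ takes values in a representation $E$ of $\G$, and $\N$ is the kernel of the $q$-th power map of a second representation $\fa$. The infinitesimal group $\N$ may act nonlinearly on $V$. We assume that $E$ is nonnegative and $\fa$ is negative on curves.

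Under these assumptions, every torsor under the twisted form of $\N$ on a genus zero stable map is trivial. The stack of such torsors is nevertheless non-reduced and obstructed, and we compute its virtual class. The outcome is that a weight $v$ of $\fa$, of degree $-m$, multiplies the corresponding term of the big $I$-function by
\[ q^m\prod_{0<j<qm,\ q\nmid j}(qv-jz). \]
This is Theorem \ref{main}.

The formula has consequences for the Gamma conjectures. Gamma conjecture I of \cite{GGI} predicts that the $J$-function of a Fano manifold is asymptotically proportional to its Gamma class. Counterexamples over $\CC$ were found in \cite{GHIKLS}, which proposed a modified conjecture and proved it for toric Fano manifolds. Theorem \ref{gamma} shows that the modified conjecture is false in every odd characteristic: a vector bundle of rank $p$ takes the place of the structure sheaf. In characteristic $2$ even the conjectured real eigenvalue is missing. Theorem \ref{lift} gives, in every characteristic, Fano varieties with a negative virtual number of lines through a point. Such varieties cannot lift.

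These theorems do not decide the conjectures over $\CC$. They show that a proof there must use something that fails in characteristic $p$. We treat genus zero only.

The treatment of the bundle $E$ follows \cite{KKP}, and the passage from twisted invariants to hypergeometric series follows \cite{CG,CCIT}. The new ingredient is the virtual class computation in \S\ref{torsors}.

\section{Quotients by non-reduced groups}

We work over an algebraically closed field $k$ of characteristic $p>0$ and fix a power $q>1$ of $p$. Cohomology and Borel--Moore homology are $\ell$-adic with rational coefficients, for a prime $\ell\ne p$. Tate twists are omitted.

\subsection{The targets}

Let $P=V^{ss}/\G$ be a smooth projective toric variety or a partial flag variety of type $A$, with its standard presentation $(V,\G,\theta)$ over $\ZZ$. Thus $\G$ is a product of general linear groups. Let $\T\subset\G$ be the diagonal torus. We identify $H^*(P_k)$ with $H^*(P_\CC,\QQ_\ell)$. This ring is generated by Chern classes of representations of $\G$.

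A cocharacter $d$ of $\T$ is {\em effective} if it is the degree of a map $\PP^1\to[V/\T]$ that is generically $\theta$-semistable. This condition does not depend on the characteristic. The line bundle of a weight $w$ then has degree $w\cdot d$. We write $\beta(d)$ for the restriction of $d$ to the characters of $\G$. Each $\beta$ comes from finitely many effective $d$.

For a representation $\fa$ of $\G_k$, let $\fa^{(q)}$ be its Frobenius twist. Its weights are $q$ times those of $\fa$. The $q$-th power map $\fa\to\fa^{(q)}$ is a $\G$-equivariant homomorphism of vector groups.

\begin{Def}\label{target}
A {\em target} consists of
\begin{itemize}
\item representations $E$ and $\fa$ of $\G_k$, for which we put $\N:=\ker(\fa\to\fa^{(q)})$ and $\HH:=\N\rtimes\G$;
\item an action of $\HH$ on the scheme $V_k$ extending the action of $\G$;
\item an $\HH$-equivariant morphism $s:V_k\to E$, where $\N$ acts trivially on $E$.
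\end{itemize}
We require the following.
\begin{enumerate}
\item The scheme $W^{ss}:=s^{-1}(0)\cap V^{ss}$ has pure codimension $\dim E$, the group $\HH$ acts freely on it, and $X:=[W^{ss}/\HH]$ is a smooth projective variety.
\item If $d\neq0$ is effective, then $w\cdot d\ge0$ for every weight $w$ of $E$, and $v\cdot d<0$ for every weight $v$ of $\fa$.
\end{enumerate}
\end{Def}

We allow $\fa=0$. Neither representation is assumed to lift to characteristic zero.

Put $Y:=W^{ss}/\G$. It may be singular. There are morphisms
\[ P\xleftarrow{\ j\ }Y\xrightarrow{\ \nu\ }X. \]
The first is a regular embedding. The second is a base change of $B\G\to B\HH$, so it is a finite flat universal homeomorphism of degree $q^{\dim\fa}$. We obtain a ring homomorphism
\[ \rho:=(\nu^*)^{-1}j^*:H^*(P)\to H^*(X), \]
which satisfies
\begin{equation}\label{push}
\nu_*(j^*\gamma\cap[Y])=q^{\dim\fa}\,\rho(\gamma)\cap[X].
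\end{equation}
A representation of $\G$ defines compatible vector bundles on $P$, on $Y$ and, through $\HH\to\G$, on $X$. We denote them all by the same letter. The relative tangent complex of $\nu$ has class $\fa-\fa^{(q)}$. Hence, with $\mathfrak g$ the adjoint representation,
\begin{equation}\label{tangent}
\nu^*T_X=V-\mathfrak g-E-\fa+\fa^{(q)}\quad\text{in }K^0(Y).
\end{equation}

\subsection{Virtual classes}\label{virtual}

For $Z=P,Y,X$, let $M_n(Z,\beta)$ be the derived stack of $n$-pointed genus zero stable maps to $Z$. The class $\beta$ records the degrees of the characters of $\G$. The truncation is a proper Artin stack with finite, possibly non-reduced, stabilizers \cite{AO}. For smooth $Z$, virtual classes, their push-forwards, and their compatibility with specialization from characteristic zero are treated in \cite{Po}.

We use the Gysin maps $g^!$ of quasi-smooth morphisms of derived Artin stacks \cite[\S3]{Kh}. They have the following properties.
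\begin{enumerate}
\item[(V1)] They are functorial, and $g^!$ sends the virtual class of a quasi-smooth target to that of the source.
\item[(V2)] They commute with proper push-forward in homotopy cartesian squares.
\item[(V3)] For the derived zero locus of a section of a vector bundle, $g^!$ is the localized Euler class. It satisfies the excess intersection formula.
\end{enumerate}

\section{The big $\II$-function}

\subsection{The cone}

For $Z=P$ or $X$, the Lagrangian cone $\cL_Z$ consists of the series
\begin{equation}\label{cone}
z+u(-z)+\sum_{\beta,n}\frac{Q^\beta}{n!}\,
ev_{1*}\left(\frac{\prod_{i=2}^{n+1}ev_i^*u(\psi_i)}{z-\psi_1}\cap[M_{1+n}(Z,\beta)]^{\vir}\right).
\end{equation}
Here $u$ is a formal series without constant term in $Q$ and auxiliary parameters, with coefficients in $H^*(Z)[z]$. This is the cone of \cite{Giv}, with $z$ replaced by $-z$. The point with $u=0$ is $zJ_Z$, where $J_Z$ is the small $J$-function.

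\subsection{The formula}

Let $x=(x_1,x_2,\dots)$ be a basis of characters of $\T$, and regard weights as linear forms in $x$. For a weight $w$ and a cocharacter $d$, put
\[ [w]_d:=\frac{\prod_{j\le w\cdot d}(w+jz)}{\prod_{j\le0}(w+jz)},\qquad
I_d:=\frac{\prod_{\alpha}[\alpha]_d}{\prod_{w\in V}[w]_d}. \]
Here $\alpha$ runs over the roots of $\G$. A product over a representation runs over its weights, with multiplicity. For a parameter $\mu$, we write $[w+\mu]_d$ for the same product with $w+\mu+jz$ in place of $w+jz$. If $v\cdot d=-m\le0$, then
\begin{equation}\label{morita}
\frac{[v]_d}{[qv]_d}=q^m\prod_{0<j<qm,\ q\nmid j}(qv-jz).
\end{equation}

\begin{Def}
Let ${\bf t}(x)$ be a Weyl-invariant polynomial with formal coefficients. The {\em big $\II$-function} of the target $X$ is
\[ \II_X({\bf t}):=\rho\left(\sum_{d\ \mathrm{effective}}Q^{\beta(d)}\,e^{{\bf t}(x+dz)/z}\,I_d
\prod_{w\in E}[w]_d\prod_{v\in\fa}\frac{[v]_d}{[qv]_d}\right). \]
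\end{Def}

The poles along the root hyperplanes cancel in the sum over each Weyl orbit. Expanding at $x=0$ gives a Weyl-invariant power series, and so a class on $P$.

\subsection{Results}

Let $\pi$ be the universal curve and $f$ the universal map. For $\beta\ne0$ put
\[ \cU_1:=R^1\pi_*f^*\fa,\qquad \cU_q:=R^1\pi_*f^*\fa^{(q)}. \]
We will see that these are vector bundles, and that the Frobenius pull-back $\cU_1^{(q)}$ is a subbundle of $\cU_q$.

\begin{Thm}\label{lefschetz}
Let $X$ be a target and $\beta\neq0$. Then $M_n(Y,\beta)$ is quasi-smooth, composition with $\nu$ is a surjective closed immersion $\iota:M_n(Y,\beta)\to M_n(X,\beta)$, and
\[ [M_n(X,\beta)]^{\vir}=q^{\rk\cU_1}\,\iota_*\left(\e\big(\cU_q/\cU_1^{(q)}\big)\cap[M_n(Y,\beta)]^{\vir}\right). \]
\end{Thm}

\begin{Thm}\label{main}
For every target $X$, the series $z\II_X({\bf t})$ lies on $\cL_X$.
\end{Thm}

To state the applications we recall some notions from \cite[\S1]{GHIKLS}. Let $X$ be a Fano variety whose even cohomology is spanned by the powers of an ample class $h$. The Gromov--Witten invariants of these classes are rational, so the quantum product and the quantum connection make sense on their complex span.

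Let $\hat c_1$ be quantum multiplication by $c_1(X)$ on this space at $Q=1$. {\em Property $\cO$} says that the spectral radius of $\hat c_1$ is a simple eigenvalue, and that the eigenvalues of the same modulus differ from it by $r$-th roots of unity, where $r$ is the index. When it holds, the {\em principal asymptotic class} $A_X$ is defined up to a scalar, and by \cite[Proposition 3.8]{GI}
\begin{equation}\label{limit}
[A_X]=\lim_{t\to+\infty}\big[\,t^{c_1(X)}J_X\big|_{z=1,\ Q^\beta=t^{c_1(X)\cdot\beta}}\,\big].
\end{equation}
Gamma conjecture I asserts that $A_X$ is proportional to $\hG_X=\prod_i\Gamma(1+\delta_i)$, where the $\delta_i$ are the Chern roots of $T_X$.

Write the $H^0$-component of the series in \eqref{limit} as $\sum a_it^i/i!$, and put $T_{\rm A,con}:=\limsup|a_i|^{1/i}$. Two conjectures are made for complex Fano manifolds in \cite[\S1.4]{GHIKLS}.
\begin{enumerate}
\item[(C1)] $T_{\rm A,con}$ is an eigenvalue of $\hat c_1$.
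\item[(C2)] (Weak form of the modified Gamma conjecture I.) If $T_{\rm A,con}$ is a simple eigenvalue and all other eigenvalues have smaller real part, then $A_X$ is proportional to $\hG_X$.
\end{enumerate}
We write $\operatorname{Ch}=\sum_i(2\pi\sqrt{-1})^i\operatorname{ch}_i$.

\begin{Thm}\label{gamma}
Let $r\ge2$ be such that $n:=r+(2p+1)(p-1)$ is odd. There is a smooth Fano variety $X$ over $k$, of dimension $n$, Picard number one and index $r$, whose even quantum cohomology is generated by $h$ with the single relation
\[ h^{n+1}=(-1)^{p-1}C\,Q\,h^{n+1-r}. \]
Here $C$ is a positive integer and $T_{\rm A,con}=rC^{1/r}$.
\begin{enumerate}
\item If $p$ is odd, then Property $\cO$ and the hypothesis of {\rm(C2)} hold. The class $A_X$ is proportional to $\hG_X\operatorname{Ch}(\mathcal G)$ for a vector bundle $\mathcal G$ of rank $p$, and is not proportional to $\hG_X$.
\item If $p=2$, then $\hat c_1$ has no nonzero real eigenvalue. In particular Property $\cO$ and {\rm(C1)} fail.
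\end{enumerate}
\end{Thm}

\begin{Thm}\label{lift}
Let $q\ge5$, and let $S$ be the dual of the tautological subbundle on $\mathrm{Gr}(2,q+4)$. The zero locus $X$ of a general section of $S^{(q)}\otimes\det S$ is a smooth Fano variety of dimension $2q+2$, Picard number one and index two. Its virtual number of lines through a point is
\[ (q+1)!\left(2q+2-q\sum_{j=1}^{q+1}\frac1j\right)<0. \]
Consequently $X$ does not lift to a smooth proper scheme over any discrete valuation ring of mixed characteristic.
\end{Thm}

\section{Proof of Theorems \ref{lefschetz} and \ref{main}}

\subsection{Bundles on rational trees}

\begin{Lemma}\label{trees}
Let $f:C\to Z$ be a genus zero stable map of nonzero class, where $Z=P$ or $X$. Then:
\begin{enumerate}
\item $f^*E$ is globally generated and $H^1(C,f^*E)=0$;
\item $H^0(C,f^*\fa)=H^0(C,f^*\fa^{(q)})=0$;
\item the $q$-linear map $H^1(C,f^*\fa)\to H^1(C,f^*\fa^{(q)})$ is injective.
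\end{enumerate}
\end{Lemma}

\begin{proof}
The $\G$-bundle of a nonconstant map $g:\PP^1\to P$ reduces to $\T$, and its degree $d$ is nonzero and effective. By Definition \ref{target}(2), the summands of $g^*E$ are nonnegative, and those of $g^*\fa$ and $g^*\fa^{(q)}$ are negative.

A nonconstant map $\PP^1\to X$ lifts to $Y$ after composition with a power of Frobenius, because $\nu$ is a finite universal homeomorphism. So the same signs hold for $X$. On contracted components all these bundles are trivial. Since $C$ is a tree with at least one non-contracted component, (1) and (2) follow.

For (3), put $\mathcal A=f^*\fa$ and let $F$ be the absolute $q$-Frobenius of $C$. Then $f^*\fa^{(q)}=F^*\mathcal A$, and the map in question comes from
\[ 0\to\mathcal A\to F_*F^*\mathcal A\to\mathcal A\otimes(F_*\cO_C/\cO_C)\to0. \]
Frobenius is bijective on the residue fields of the nodes. The normalization sequence therefore identifies $F_*\cO_C/\cO_C$ with the direct sum, over the components of $C$, of
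\[ F_*\cO_{\PP^1}/\cO_{\PP^1}\cong\cO_{\PP^1}(-1)^{\oplus(q-1)}. \]
As $\mathcal A$ has no positive summand on any component, the third term of the sequence has no sections.
\end{proof}

\subsection{The stack of $\HH$-bundles}\label{torsors}

Let $\mathfrak M$ be the stack of $n$-pointed prestable curves of genus zero. The stack of $\G$-bundles of class $\beta$ on such curves is smooth over $\mathfrak M$. Consider first its open substack where the associated bundles satisfy
\[ H^1(E)=H^0(\fa)=H^0(\fa^{(q)})=0. \]
On it $\cU_1$ and $\cU_q$ are vector bundles. Their total spaces are the derived stacks of bundles under $\fa\rtimes\G$ and under $\fa^{(q)}\rtimes\G$.

The homomorphism $\fa\to\fa^{(q)}$ induces a morphism $\Phi:\cU_1\to\cU_q$, which raises a \v Cech cocycle to its $q$-th power. In a local frame $e_i$ of $\cU_1$ it is given by $\Phi(\sum c_ie_i)=\sum c_i^q\Phi(e_i)$. Hence $\Phi$ factors as
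\[ \cU_1\xrightarrow{\ F\ }\cU_1^{(q)}\xrightarrow{\ \phi\ }\cU_q, \]
where $F$ is the relative Frobenius and $\phi$ is linear. Let $\fB$ be the open substack where $\phi$ is injective on fibres. By Lemma \ref{trees}, the stacks $M_n(Z,\beta)$ map to $\fB$ for $Z=P,Y,X$.

The group $\HH$ is the preimage of $\G$ under the faithfully flat homomorphism $\fa\rtimes\G\to\fa^{(q)}\rtimes\G$. Therefore
\[ B\HH=B(\fa\rtimes\G)\times_{B(\fa^{(q)}\rtimes\G)}B\G. \]
This is also the derived fibre product, since $B\G\to B(\fa^{(q)}\rtimes\G)$ is smooth. Derived mapping stacks preserve fibre products. So the derived stack $\fK$ of $\HH$-bundles lying over $\fB$ is the derived zero locus of $\Phi$ in $\cU_1$. Extension of the structure group from $\G$ to $\HH$ gives the zero section $i:\fB\to\fK$.

\begin{Lemma}\label{class}
The morphism $i$ is a surjective closed immersion, and
\[ [\fK]^{\vir}=q^{\rk\cU_1}\,i_*\left(\e\big(\cU_q/\cU_1^{(q)}\big)\cap[\fB]\right). \]
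\end{Lemma}

\begin{proof}
The section $\Phi$ takes values in the subbundle $\cU_1^{(q)}$. As a section of that subbundle it is given locally by the regular sequence $(c_i^q)$. Its zero scheme is thus a thickening of $\fB$, with fundamental class $q^{\rk\cU_1}i_*[\fB]$. The excess intersection formula (V3) supplies the Euler class of the quotient bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lefschetz}]
The morphism $X\to B\HH$ has fibre $W^{ss}$. Its relative tangent complex is $[T_V\to E]$, in degrees $0$ and $1$. It induces a morphism
\[ g:M_n(X,\beta)\to\fK \]
with relative tangent complex $R\pi_*f^*[T_V\to E]$. On each fibre, the second hypercohomology is a quotient of $H^1(C,f^*E)=0$. Hence $g$ is quasi-smooth, and $[M_n(X,\beta)]^{\vir}=g^![\fK]^{\vir}$ by (V1).

Since $B\G\to B\HH$ is flat, $Y$ is the derived fibre product $X\times_{B\HH}B\G$. Since $\nu$ is finite, a map to $Y$ is stable exactly when its composite with $\nu$ is stable. Consequently
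\[ M_n(Y,\beta)=M_n(X,\beta)\times_{\fK}\fB \]
as derived stacks. Thus $M_n(Y,\beta)$ is quasi-smooth over the smooth stack $\fB$, and $\iota$ is a base change of $i$. To finish, apply $g^!$ to Lemma \ref{class} and use (V2).
\end{proof}

\subsection{A twisted theory over $\CC$}

For a $K$-class $B$, put $\e_\mu(B)=\sum_i\mu^{\rk B-i}c_i(B)$. For a representation $B$ of $\G$, define a class on $M_{1+n}(P,\beta)$ by
\[ B':=R\pi_*f^*B-ev_1^*B. \]
Now set
\[ \Theta_\lambda:=\frac{\e_\lambda(E')\,\e_\lambda(\fa')}{\e_{q\lambda}\big((\fa^{(q)})'\big)}. \]
For $\beta=0$ this equals $1$. For $\beta\ne0$, the class $E'$ is represented by the bundle $\ker(\pi_*f^*E\to ev_1^*E)$. Every vector bundle $B$ in characteristic $p$ satisfies $\e_{q\lambda}(B^{(q)})=q^{\rk B}\e_\lambda(B)$. Applying this to $ev_1^*\fa$ and to $\cU_1$ gives
\[ \Theta_\lambda=q^{\dim\fa+\rk\cU_1}\,\e_\lambda(E')\,\e_{q\lambda}\big(\cU_q/\cU_1^{(q)}\big). \]
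In particular $\Theta_\lambda$ is a polynomial in $\lambda$.

\begin{Prop}\label{compare}
Let $\Xi$ be a monomial in the classes $\psi_i$ and $ev_i^*\gamma_i$, with $\gamma_i\in H^*(P)$. Let $\Xi_X$ be the same monomial with $\rho(\gamma_i)$ in place of $\gamma_i$. Then
\[ ev_{1*}\big(\Xi_X\cap[M_{1+n}(X,\beta)]^{\vir}\big)
=\rho\Big(ev_{1*}\big(\Xi\,\Theta_0\cap[M_{1+n}(P,\beta)]^{\vir}\big)\Big). \]
\end{Prop}

\begin{proof}
For $\beta=0$ this says that $\rho$ is a ring homomorphism. Let $\beta\ne0$. The stack $M_{1+n}(Y,\beta)$ is the derived zero locus of the section of $\pi_*f^*E$ defined by $s$. It is therefore the derived zero locus of a section of $E'$ on the derived fibre product $ev_1^{-1}(Y)$. By (V1)--(V3),
\[ ev_{1*}\big(\Xi'\cap[M_{1+n}(Y,\beta)]^{\vir}\big)
=j^!\,ev_{1*}\big(\Xi'\,\e(E')\cap[M_{1+n}(P,\beta)]^{\vir}\big) \]
for every cohomology class $\Xi'$ on $M_{1+n}(P,\beta)$. Take $\Xi'=q^{\rk\cU_1}\e(\cU_q/\cU_1^{(q)})\,\Xi$, apply $\nu_*$, and use Theorem \ref{lefschetz} and \eqref{push}.
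\end{proof}

The Grothendieck ring of representations of $\G_k$ is the ring of Weyl-invariant characters of $\T$. It is generated by representations defined over $\ZZ$. So $E$, $\fa$ and $\fa^{(q)}$ lift to {\em virtual} representations over $\ZZ$, and $\Theta_\lambda$ is defined over $\ZZ$ as a Laurent series in $\lambda^{-1}$.

Its coefficients are polynomials in Chern classes of perfect complexes. By specialization, their integrals against $\Xi$ and the virtual class agree for $P_k$ and $P_\CC$. Poincar\'e duality on $P$ now shows that the classes
\begin{equation}\label{correlators}
ev_{1*}\big(\Xi\,\Theta_\lambda\cap[M_{1+n}(P,\beta)]^{\vir}\big)
\end{equation}
agree for $P_k$ and $P_\CC$. In particular they are polynomial in $\lambda$ over $\CC$ as well. Let $\cL^{\rm tw}$ be the cone obtained by inserting $\Theta_\lambda$ into \eqref{cone} for $Z=P_\CC$.

\subsection{The hypergeometric modification}

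We use three known results over $\CC$.

First, the big $I$-function of $P$ is
\[ \II_P({\bf t})=\sum_dQ^{\beta(d)}e^{{\bf t}(x+dz)/z}I_d. \]
See \cite[\S5.3]{CK} for toric varieties and \cite{BCK,We} for flag varieties. By \cite[Theorem 3.3]{CK}, the series $z\II_P({\bf t})$ lies on $\cL_P$. Here ${\bf t}$ is any formal class on $[V/\G]$, as in \cite[Definition 3.1]{CK}. (The proof there is written for lifts of a basis of $H^*(P)$, but the coefficients of ${\bf t}$ enter it only as formal parameters.)

Second, every tangent space $T$ to $\cL_P$ satisfies $zT\subset T\cap\cL_P$ \cite[Theorem 1]{Giv}.

Third, there is the quantum Riemann--Roch theorem of \cite{CG}, which we use in the form given in \cite{CCIT}. Put $\sigma(y)=\log(1+y/\mu)$ and
\[ G_\mu(y,z):=\frac1z\int_0^y\sigma+\frac{\sigma(y)}2+\sum_{m\ge1}\frac{B_{2m}}{(2m)!}\,\sigma^{(2m-1)}(y)\,z^{2m-1}, \]
where the $B_{2m}$ are the Bernoulli numbers. Let $B$ be a virtual bundle. The theorem says that inserting $\sum_i\mu^{-i}c_i(B')$ into \eqref{cone} multiplies the cone by $\exp(-\sum_yG_\mu(y,z))$. The sum over the Chern roots $y$ of $B$ is understood through $\operatorname{ch}(B)$. Several such twists may be applied together.

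\begin{Prop}\label{twisted}
The series $z\II^{\rm tw}({\bf t})$ lies on $\cL^{\rm tw}$, where
\[ \II^{\rm tw}({\bf t}):=\sum_dQ^{\beta(d)}e^{{\bf t}(x+dz)/z}I_d
\prod_{w\in E}[w+\lambda]_d\prod_{v\in\fa}\frac{[v+\lambda]_d}{[qv+q\lambda]_d}. \]
\end{Prop}

\begin{proof}
We adapt the argument of \cite{CCIT} for sums of line bundles. Insertions in the big $I$-function take the place of the divisor equation.

Divide each $\e_\mu(B')$ by $\mu^{\rk B'}$, and each $[w+\mu]_d$ by $\mu^{w\cdot d}$. Since $\rk B'=\sum_{w\in B}w\cdot d$, both changes are the same rescaling of $Q$. It suffices to prove the rescaled statement. Put
\[ g(x,z):=\sum_{w\in E}G_\lambda(w,z)+\sum_{v\in\fa}\big(G_\lambda(v,z)-G_{q\lambda}(qv,z)\big). \]
The rescaled twisted cone is $e^{-g(x,z)}\cL_P$. From $G_\mu(y,z)-G_\mu(y-z,z)=\sigma(y)$ we see that the rescaled series $z\II^{\rm tw}$ equals $e^{-g(x,z)}$ times
\begin{equation}\label{shifted}
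z\sum_dQ^{\beta(d)}\,e^{{\bf t}(x+dz)/z}\,e^{g(x+dz,z)}\,I_d.
\end{equation}

Write $g=g_0(x)/z+g_1(x,z)$, where $g_1$ has no pole in $z$. Both $g_0$ and $g_1$ are power series in $\lambda^{-1}$ without constant term. Their coefficients are polynomials in $x$ and $z$ that are Weyl-invariant in $x$. Expand $e^{g_1}=\sum_{i\ge0}z^iR_i(x)$, and let $\partial_R$ denote the derivative in ${\bf t}$ in the direction $R$. Then \eqref{shifted} equals
\[ z\sum_{i\ge0}z^i\,\partial_{R_i}(z\II_P)({\bf t}+g_0). \]
This belongs to $zT$, where $T$ is the tangent space to $\cL_P$ at $z\II_P({\bf t}+g_0)$. Hence it lies on $\cL_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Definition \ref{target}(2) and \eqref{morita}, each coefficient of $\II^{\rm tw}$, as a series in $Q$ and ${\bf t}$, is a polynomial in $\lambda$. Define $u$ by letting $z+u(-z)$ be the part of $z\II^{\rm tw}$ with nonnegative powers of $z$. Then $u$ is also polynomial in $\lambda$, and it vanishes at $Q={\bf t}=0$.

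Proposition \ref{twisted} says that $z\II^{\rm tw}$ equals the twisted version of \eqref{cone} with this input $u$. The classes \eqref{correlators} are polynomial in $\lambda$, so we may set $\lambda=0$ in this identity. Now apply $\rho$. By Proposition \ref{compare}, the result expresses $z\II_X$ as the point of $\cL_X$ with input $\rho(u|_{\lambda=0})$.
\end{proof}

\section{Explicit formulas and applications}

\subsection{Hypersurfaces in a quotient of projective space}\label{construction}

Fix $r$ and $n$ as in Theorem \ref{gamma}, and put
\[ q=p,\qquad a=p-1,\qquad b=p(p+1). \]
Then $r=n+2-b-a^2$. Let $\G=\Gm$ act with weight one on $V=\mathbb A^{n+2}$, with coordinates $y_0,\dots,y_{n+1}$. Let $\N=\alpha_p$ act by
\[ \tau\cdot y=(y_i+\tau y_i^p)_i,\qquad\tau^p=0. \]
Conjugation by $\Gm$ acts on $\tau$ with weight $-a$. So $\HH=\alpha_p\rtimes\Gm$ acts on $V$, and $\fa$ is the character of weight $-a$. The polynomials
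\[ u_i=y_i^p,\qquad w_{ij}=y_iy_j^p-y_jy_i^p \]
are $\N$-invariant, of degrees $p$ and $p+1$. Let $E$ be the character of weight $b$, and let
\[ s=A(u)+B(w), \]
where $A$ and $B$ are general forms of degrees $p+1$ and $p$.

\begin{Lemma}
These data form a target. The variety $X$ has dimension $n$, and its even cohomology is spanned by the powers of the ample class $h=\rho(c_1(\cO(1)))$. Moreover $c_1(X)=rh$.
\end{Lemma}

\begin{proof}
Condition (2) of Definition \ref{target} is clear. Let $\widetilde U\subset V$ be the open set where some $w_{ij}$ is nonzero. Its image in $\PP^{n+1}$ is the complement of the finite set $\PP^{n+1}(\mathbb F_p)$. On $\widetilde U$ the vectors $y$ and $u$ are linearly independent, so $\zeta(y+\tau u)=y$ forces $\zeta=1$ and $\tau=0$. Thus $\HH$ acts freely on $\widetilde U$. The quotient $U=[\widetilde U/\HH]$ is smooth, by faithfully flat descent.

Let $R=k[u,w][u_0^{-1}]$. Since $y_i=(w_{i0}+y_0u_i)/u_0$, the ring $k[y][y_0^{-1}]$ is generated as an $R$-module by $1,y_0,\dots,y_0^{p-1}$. The action of $\N$ is generated by the derivation $D=\sum u_i\partial/\partial y_i$. If $\varphi=\sum_{i\le m}r_iy_0^i$ with $r_i\in R$, $r_m\ne0$ and $0<m<p$, then $D^m\varphi=m!\,u_0^mr_m\ne0$. Hence $R$ is the ring of invariants. The same holds on every chart $y_i\ne0$.

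It follows that $U$ is a closed subscheme of
\[ \Omega:=\{(u,w):u\ne0,\ w\ne0\}/\Gm, \]
where $u_i$ and $w_{ij}$ are now independent variables of weights $p$ and $p+1$. On the chart $u_0w_{01}\ne0$, the functions
\[ u_i/u_0,\qquad w_{ij}/w_{01},\qquad (w_{01}^p/u_0^{p+1})^{\pm1} \]
generate the coordinate ring of $\Omega$. Each is a ratio of monomials occurring in $s$, with nonvanishing denominator. The other charts are similar. So these monomials define an unramified map from $U$ to a projective space. By Bertini's theorem for unramified maps \cite[\S6]{Jo}, a general $s$ cuts out a smooth divisor in $U$.

At the points of $\PP^{n+1}(\mathbb F_p)$ we have $w=0$ and $A(u)\neq0$. Hence $W^{ss}\subset\widetilde U$, and $X$ is this smooth divisor. It is quasi-projective and is the image of the hypersurface $Y\subset\PP^{n+1}$, so it is projective and connected. The class $h$ is ample because $\nu$ is finite and surjective.

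By weak Lefschetz, $H^i(X)=H^i(Y)=H^i(\PP^{n+1})$ for $i<n$. Since $n$ is odd, Poincar\'e duality on $X$ gives the claim about even cohomology. Finally \eqref{tangent} gives $c_1(X)=(n+2-b+a-pa)h=rh$.
\end{proof}

Put $\epsilon=(-1)^{p-1}$. Substituting in the definition of $\II_X$ and using \eqref{morita}, we find
\begin{equation}\label{explicit}
\II_X({\bf t})=\sum_{d\ge0}(\epsilon Q)^d\,e^{{\bf t}(h+dz)/z}\,
\frac{\prod_{j=1}^{bd}(bh+jz)\ \prod_{j=1}^{pad}(pah+jz)}
{\prod_{j=1}^{d}(h+jz)^{n+2}\ \prod_{j=1}^{ad}(ah+jz)}.
\end{equation}
Since $r\ge2$, we have $\II_X(0)=1+O(z^{-2})$. Theorem \ref{main} therefore gives $J_X=\II_X(0)$. The coefficient of $Q$ is nonzero, so $X$ contains a curve of $h$-degree one. Its index is thus exactly $r$.

\subsection{Proof of Theorem \ref{gamma}}

Let $\vartheta=zQ\partial_Q$ and
\[ R(y,z)=b\,p^a\prod_{j=1}^{b-1}(by-jz)\prod_{0<j<pa,\ p\nmid j}(pay-jz). \]
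This polynomial has degree $b-1+a^2=n+1-r$. Its leading coefficient in $y$ is
\[ C=b^b(pa)^{pa}/a^a. \]
Comparing consecutive terms of \eqref{explicit}, and using $h^{n+1}=0$, gives
\[ \big(\vartheta^{n+1}-\epsilon\,Q\,R(\vartheta+z,z)\big)\,Q^{h/z}J_X=0. \]

The symbol of an operator that annihilates the $J$-function is a relation in quantum cohomology \cite{Giv96}. This uses only the genus zero universal equations. For the even classes of $X$, those equations follow from Proposition \ref{compare}, because the twisted theory of $P_\CC$ satisfies them. We obtain the relation in the theorem.

The quantum powers of $h$ of order at most $n$ are unitriangular in the classical powers, so they form a basis. The characteristic polynomial of $\hat c_1$ is therefore
\[ y^{n+1-r}(y^r-\epsilon\,r^rC). \]

Now put
\[ c(y)=\frac{\Gamma(1+by)\,\Gamma(1+pay)}{\Gamma(1+y)^{n+2}\,\Gamma(1+ay)},\qquad f_t(y)=t^{ry}c(y). \]
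The series in \eqref{limit} is
\begin{equation}\label{series}
\frac1{c(h)}\sum_{d\ge0}\epsilon^df_t(d+h).
\end{equation}
Its $H^0$-component is $\sum\epsilon^dc(d)t^{rd}$, and Stirling's formula gives $T_{\rm A,con}=rC^{1/r}$.

If $p=2$, then $\epsilon=-1$ and $r=n-5$ is even. The polynomial $y^r+r^rC$ has no real root. This proves (2).

Let $p$ be odd, so that $\epsilon=1$. Property $\cO$ and the hypothesis of (C2) can be read off from the characteristic polynomial. To evaluate \eqref{limit}, put $y_t=C^{1/r}t$. By Stirling's formula, uniformly in $t$ and $d\ge0$,
\begin{align*}
f_t(d+1)/f_t(d)&=\big(y_t/(d+1)\big)^r\big(1+O(1/(d+1))\big),\\
(\log f_t)'(d)&=r\log\big(y_t/(d+1)\big)+O(1/(d+1)),\\
(\log f_t)^{(i)}(d)&=O(1/(d+1))\qquad(i\ge2).
\end{align*}
Consider the probability distribution on $d$ proportional to $f_t(d)$, and fix $\delta>0$. By the first line, the range $|d/y_t-1|>\delta$ has mass exponentially small in $t$. This remains true after weighting by any power of $|\log(y_t/(d+1))|$.

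For $i\ge1$, the ratio $f_t^{(i)}/f_t$ is a polynomial without constant term in the derivatives of $\log f_t$. On the range $|d/y_t-1|\le\delta$ it is $O(\delta)+O(1/t)$. Letting $t\to\infty$ and then $\delta\to0$, we conclude that
\[ \sum_df_t^{(i)}(d)\Big/\sum_df_t(d)\longrightarrow0\qquad(i\ge1). \]
Expanding \eqref{series} in the nilpotent class $h$ now gives $[A_X]=[1/c(h)]$.

On the other hand, \eqref{tangent} gives
\[ \hG_X=\frac{\Gamma(1+h)^{n+2}\,\Gamma(1-pah)}{\Gamma(1+bh)\,\Gamma(1-ah)}. \]
By the reflection formula,
\[ \frac{1}{c(h)\,\hG_X}=\frac{\sin(\pi pah)}{p\sin(\pi ah)}
=\frac1p\sum_{|j|\le(p-1)/2}e^{2\pi\sqrt{-1}\,jah}. \]
The bundle $\nu_*\cO_Y$ is associated with the $\HH$-module $k[\tau]/(\tau^p)$. So it has a filtration with quotients $\cO(ja)$ for $0\le j<p$. The last expression is therefore $\operatorname{Ch}(\mathcal G)/p$, where
\[ \mathcal G=\nu_*\cO_Y\otimes\cO(-a^2/2). \]
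Its coefficient of $h^2$ is $-(p^2-1)\pi^2a^2/6$, which is nonzero. This proves (1). \qed

\begin{Rmk}
Up to the sign $\epsilon$, the series \eqref{explicit} is also the big $I$-function of a complex complete intersection of degrees $(b,pa)$ in $\PP(1^{n+2},a)$. For odd $p$ the two varieties have the same $J$-function and different Gamma classes.
\end{Rmk}

\subsection{Proof of Theorem \ref{lift}}

Take $\G=GL_2$, $P=\mathrm{Gr}(2,q+4)$, $\fa=0$ and $E=S^{(q)}\otimes\det S$. The weights of $E$ are $(q+1)x_1+x_2$ and $x_1+(q+1)x_2$. The effective cocharacters are the elements of $\ZZ_{\ge0}^2$.

The bundle $E$ is the tensor product of a globally generated bundle and a very ample line bundle, so its sections generate all $1$-jets. By the usual dimension count, a general section vanishes transversally. It extends to an equivariant map $V\to E$, because the unstable locus has codimension at least two.

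The bundle $E$ is also ample. The section thus defines an ample divisor in the bundle of rank one quotients of $E$. The complement of this divisor is affine, and is an $\mathbb A^1$-bundle over $P\setminus X$. Artin vanishing gives $H^i_c(P\setminus X)=0$ for $i\le\dim X$, so $H^i(X)=H^i(P)$ for $i<\dim X$. Hence $X$ is a target of Picard number one. With $h=c_1(S)$ we have $c_1(X)=(q+4)h-(q+2)h=2h$.

As before $J_X=\II_X(0)$. The virtual number $L$ of lines through a point is the $H^0$-component of the coefficient of $Q$, at $z=1$. To compute it, set $(x_1,x_2)=(y,-y)$. The term with $d=(1,0)$ becomes $-\varphi(y)/2y$, where
\[ \varphi(y)=\frac{(1+2y)(1-qy)\prod_{j=1}^{q+1}(j+qy)}{(1+y)^{q+4}}. \]
The term with $d=(0,1)$ is obtained by changing the sign of $y$. Thus
\[ L=-\varphi'(0)=(q+1)!\left(2q+2-q\sum_{j=1}^{q+1}\frac1j\right). \]
For $q\ge5$ we have $\sum_{j\le q+1}1/j\ge49/20>2+2/q$, so $L<0$. For instance $L=-180$ when $q=5$. Since $L\neq0$, the variety $X$ contains lines and has index two.

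Suppose that $X$ lifts to a smooth proper scheme over a discrete valuation ring of mixed characteristic. The anticanonical bundle is relatively ample. Let $X'$ be the geometric generic fibre, and let $M$ be its stack of one-pointed genus zero stable maps of anticanonical degree two. By specialization,
\[ ev_*[M]^{\vir}=L\,[X']. \]

Every curve in $X'$ specializes to a cycle on $X$, and so has even anticanonical degree. Hence the maps in $M$ have irreducible domain. In characteristic zero, those passing through a general point are free \cite[II.3.10, II.3.11]{Ko}. Over a dense open subset of $X'$, the stack $M$ is therefore unobstructed, and its virtual class is its fundamental class. This forces $L\ge0$, a contradiction. \qed

\begin{Rmk}
The last argument also applies to the sevenfold of \S\ref{construction} with $p=r=2$. There \eqref{explicit} gives $L=-6!\cdot2!=-1440$, so that variety does not lift either.
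\end{Rmk}

\begin{thebibliography}{99}

\bibitem{AO} D. Abramovich and F. Oort, Stable maps and Hurwitz schemes in mixed characteristics, Contemp. Math. {\bf 276} (2001), 89--100.

\bibitem{BCK} A. Bertram, I. Ciocan-Fontanine, and B. Kim, Gromov--Witten invariants for abelian and nonabelian quotients, J. Algebraic Geom. {\bf 17} (2008), 275--294.

\bibitem{CK} I. Ciocan-Fontanine and B. Kim, Big $I$-functions, Adv. Stud. Pure Math. {\bf 69} (2016), 323--347.

\bibitem{CCIT} T. Coates, A. Corti, H. Iritani, and H.-H. Tseng, Computing genus-zero twisted Gromov--Witten invariants, Duke Math. J. {\bf 147} (2009), 377--438.

\bibitem{CG} T. Coates and A. Givental, Quantum Riemann--Roch, Lefschetz and Serre, Ann. of Math. (2) {\bf 165} (2007), 15--53.

\bibitem{GGI} S. Galkin, V. Golyshev, and H. Iritani, Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures, Duke Math. J. {\bf 165} (2016), 2005--2077.

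\bibitem{GHIKLS} S. Galkin, J. Hu, H. Iritani, H.-Z. Ke, C. Li, and Z. Su, Revisiting Gamma conjecture I: counterexamples and modifications, arXiv:2405.16979.

\bibitem{GI} S. Galkin and H. Iritani, Gamma conjecture via mirror symmetry, Adv. Stud. Pure Math. {\bf 83} (2019), 55--115.

\bibitem{Giv96} A. Givental, Equivariant Gromov--Witten invariants, Internat. Math. Res. Notices (1996), no. 13, 613--663.

\bibitem{Giv} A. Givental, Symplectic geometry of Frobenius structures, in Frobenius manifolds, Aspects Math. E36, Vieweg, 2004, 91--112.

\bibitem{Hi} M. Hirokado, A non-liftable Calabi--Yau threefold in characteristic 3, Tohoku Math. J. {\bf 51} (1999), 479--487.

\bibitem{Jo} J.-P. Jouanolou, Th\'eor\`emes de Bertini et applications, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem{Kh} A. A. Khan, Virtual fundamental classes of derived stacks I, arXiv:1909.01332.

\bibitem{KKP} B. Kim, A. Kresch, and T. Pantev, Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee, J. Pure Appl. Algebra {\bf 179} (2003), 127--136.

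\bibitem{Ko} J. Koll\'ar, Rational curves on algebraic varieties, Springer, 1996.

\bibitem{Po} F. Poma, Gromov--Witten theory of schemes in mixed characteristic, arXiv:1110.6395.

\bibitem{To} B. Totaro, The failure of Kodaira vanishing for Fano varieties, and terminal singularities that are not Cohen--Macaulay, J. Algebraic Geom. {\bf 28} (2019), 751--771.

\bibitem{WW} J. Waldron and J. Witaszek, An irregular smooth Fano fourfold in positive characteristic, arXiv:2609.29924.

\bibitem{Wa} J. Wang, A mirror theorem for Gromov--Witten theory without convexity, arXiv:1910.14440.

\bibitem{We} R. Webb, The abelian-nonabelian correspondence for $I$-functions, Int. Math. Res. Not. (2023), no. 3, 2592--2648.

\bibitem{Zh} Y. Zhou, Quasimap wall-crossing for GIT quotients, Invent. Math. {\bf 227} (2022), 581--660.

\end{thebibliography}
\end{document}
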